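\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\IT}{\operatorname{IT}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\begin{document}
\begin{center}
{\bfseries\Large A simple proof that the Fourier-Mukai transform preserves
stability of triples for small and large parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

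\begin{quote}\footnotesize {\sc Abstract.}
We give a short, self-contained proof of the theorem of Garc\'ia-Prada,
Hern\'andez Ruip\'erez, Pioli and Tejero Prieto on the Fourier-Mukai transform
of stable holomorphic triples over an elliptic curve. One argument, based on
the additivity of rank and degree, covers both small and large values of the
stability parameter. It needs no coprimality assumptions and applies equally
to semistable triples.
\end{quote}

\section{Introduction}

On an elliptic curve, the Fourier-Mukai transform \cite{Mu1} takes semistable
bundles of non-zero degree to semistable bundles. Garc\'ia-Prada, Hern\'andez
Ruip\'erez, Pioli and Tejero Prieto \cite{GHPT} extended this to holomorphic
triples, whose stability involves a real parameter $\alpha$. Their main result
says that, under sign and coprimality conditions on the ranks and degrees, the
transform preserves stability for small and for large $\alpha$, and so
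identifies the corresponding moduli spaces (Theorems 3.14 and 3.19 and
Corollaries 3.15 and 3.20 of the arXiv version). They deduce it from two
separate structure results, proved in \cite{BG} for small $\alpha$ and in
\cite{BGG} for large $\alpha$. The second rests on a threshold for the
injectivity of the map in the triple, followed by separate estimates for its
source, for its cokernel and for the converse. In both results the necessary
conditions for stability are weaker than the sufficient ones, and coprimality
is used to close the gap.

In this paper we replace all of this by one criterion with a direct proof. Near
either end of the range of $\alpha$, a semistable triple is an extension of two
triples built from one semistable bundle each. Its stability is then decided by
comparing two ratios of ranks, and the transform does not change these ratios.
No result on the stability of triples or of transformed bundles is assumed.
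Apart from textbook facts we use only Mukai's inversion formula and, in the
final corollary, the existence of the moduli spaces.

The closest earlier work in method is that of Hern\'andez Ruip\'erez and Tejero
Prieto \cite{HT} on coherent systems. They avoid coprimality by transforming
subobjects of equal slope, as we do, but their stability notion is different
and they treat small and large $\alpha$ separately. Testing a triple against
the kernel and image of its map goes back to \cite{BG}. The pairs of bundles
that we use are those describing the moduli spaces at the two endpoints in
\cite{BGG}, and our three kinds of extension correspond to the three
semiorthogonal decompositions of \cite{MRR}. The inequality between ranks has
the form of King's condition for quiver representations \cite{K}.

The paper is arranged as follows. Section \ref{bundles} treats the transform of
semistable bundles. In Section \ref{triples} we prove the criterion and deduce
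the theorem and the isomorphisms of moduli spaces. We also point out that when
$n_1<n_2$ the hypotheses of \cite[Theorem 3.19]{GHPT} must be read on the dual
triple, since the literal statement has counterexamples. The Nahm transform is
not discussed here.

All schemes are of finite type over $\mathbb C$.

\section{Fourier-Mukai transform on elliptic curves}\label{bundles}

Let $C$ be an elliptic curve, $\widehat C$ its dual and $\mathcal P$ the
normalized Poincar\'e bundle. Put
$$\cS(E)=\mathbf R\pi_{\widehat C,*}(\pi_C^*E\otimes\mathcal P),\qquad
\cS'(F)=\mathbf R\pi_{C,*}(\pi_{\widehat C}^*F\otimes\mathcal P^\vee).$$
Mukai's inversion formula states that $\cS'\circ\cS$ and $\cS\circ\cS'$ are
isomorphic to the shift $[-1]$ on the bounded derived categories
\cite[Theorem 2.2]{Mu1}. It also holds for the relative transforms between
$C\times Z$ and $\widehat C\times Z$, for any scheme $Z$
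\cite[Theorem 1.1]{Mu2}. Up to the automorphism $-1$, the functor $\cS'$ is the
transform of $\widehat C$, so what we say about $\cS$ applies to $\cS'$ too.

For $i\in\{0,1\}$, a bundle $E$ is $\IT_i$ if $H^{1-i}(C,E\otimes L)=0$ for all
line bundles $L$ of degree zero. By cohomology and base change,
$\widehat E=\cS(E)[i]$ is then a bundle, and Grothendieck-Riemann-Roch gives
\begin{equation}\label{grr}
(\rk\widehat E,\deg\widehat E)=(-1)^i(\deg E,-\rk E).
\end{equation}
The long exact cohomology sequences show that extensions of $\IT_i$ bundles are
$\IT_i$, and that $E\mapsto\widehat E$ preserves short exact sequences of
$\IT_i$ bundles.

Let $\cB_C(\lambda)$ be the category of semistable bundles of slope $\lambda$,
together with $0$. The following result and its proof are standard (see
\cite[Chapter 14]{Po} and \cite[Section 2]{HT}).

\begin{prop}\label{fm}
Let $\lambda\ne0$, and put $i=0$ if $\lambda>0$ and $i=1$ if $\lambda<0$. Every
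$E\in\cB_C(\lambda)$ is $\IT_i$, with $\widehat E\in\cB_{\widehat C}(-1/\lambda)$
and $\rk\widehat E=|\lambda|\rk E$.
\end{prop}

\begin{proof}
Let $\deg L=0$. By semistability, $H^0(E\otimes L)=\Hom(L^\vee,E)$ vanishes if
$\lambda<0$, and $H^1(E\otimes L)=\Hom(E,L^\vee)^*$ vanishes if $\lambda>0$. So
$E$ is $\IT_i$, and \eqref{grr} gives the rank and slope of $\widehat E$.

Direct summands of $E$ lie in $\cB_C(\lambda)$, so we may assume that $E$ is
indecomposable. Then so is $\widehat E$, because
$\End\widehat E\simeq\End E$. If $\widehat E$ were not semistable, its maximal
destabilizing subbundle $G$ would be a direct summand, since
$\Ext^1(\widehat E/G,G)=\Hom(G,\widehat E/G)^*=0$.
\end{proof}

\section{Fourier-Mukai transform for holomorphic triples}\label{triples}

\subsection{Holomorphic triples}

A triple $T=(E_1,E_2,\Phi)$ is a map of vector bundles $\Phi\colon E_2\to E_1$.
Subtriples and quotients are taken in the abelian category of maps of coherent
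sheaves. For an object $U=(U_1,U_2,\Psi)$ of this category we set
$$\rk U=\rk U_1+\rk U_2,\qquad \deg_\alpha U=\deg U_1+\deg U_2+\alpha\rk U_2,$$
and $\mu_\alpha(U)=\deg_\alpha U/\rk U$ when $\rk U>0$. We fix the type
$t=(n_1,n_2,d_1,d_2)$ of $T$, where $n_j=\rk E_j>0$ and $d_j=\deg E_j$, and
write $\mu_j=d_j/n_j$. The function
$$\theta_\alpha(U)=\deg_\alpha U-\mu_\alpha(T)\rk U$$
is additive in exact sequences and vanishes on $T$. The triple $T$ is
$\alpha$-stable if $\theta_\alpha(U)<0$ for all subtriples $U\neq0,T$, and
$\alpha$-semistable if the weak inequalities hold.

A real number $\alpha$ is critical if $d'+\alpha n_2'=\mu_\alpha(T)(n_1'+n_2')$
for some integers $d'$ and $0\le n_j'\le n_j$ with $n_1n_2'\neq n_2n_1'$. Such
numbers are rational with denominator at most $n_1n_2$, so a bounded interval
contains only finitely many. Put
$$\alpha_m=\mu_1-\mu_2,\qquad
\alpha_M=\frac{2\max(n_1,n_2)}{|n_1-n_2|}\,(\mu_1-\mu_2)\quad(n_1\ne n_2).$$
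We call $\alpha$ \emph{small} if it lies strictly between $\alpha_m$ and the
next critical value, and \emph{large} if it lies strictly between $\alpha_M$
and the preceding one. As in \cite{GHPT}, we assume $\mu_1\ge\mu_2$ when
speaking of small $\alpha$, and $\alpha_m<\alpha_M$, that is $\mu_1>\mu_2$,
when speaking of large $\alpha$.

From now on $\alpha$ is small or large, $\alpha_*$ denotes $\alpha_m$ or
$\alpha_M$ accordingly, and $\theta_*=\theta_{\alpha_*}$. For $U\subset T$, the
affine function $s\mapsto\theta_s(U)$ is constant or vanishes only at a
critical value. Hence
\begin{equation}\label{sign}
\text{if $\theta_*(U)\neq0$, then $\theta_\alpha(U)$ has the same sign as
$\theta_*(U)$.}
\end{equation}
In particular, $\alpha$-semistable triples are $\alpha_*$-semistable.

\subsection{Stability for small and large $\alpha$}

A bundle $G$ defines three triples
$$e_0(G)=(G,0,0),\qquad e_{1/2}(G)=(G,G,\Id),\qquad e_1(G)=(0,G,0),$$
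indexed so that $\mu_\alpha(e_c(G))=\mu(G)+c\alpha$. We consider extensions
\begin{equation}\label{ext}
0\to e_a(A)\to T\to e_b(B)\to0,
\end{equation}
where $A$ and $B$ are bundles and $(a,b)$ is chosen as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|c|cc|cc}
\multicolumn{2}{c|}{\text{Case}}&(a,b)&A&B&\mu_A&\mu_B\\ \hline
\text{I}&\alpha\text{ small}&(0,1)&E_1&E_2&\mu_1&\mu_2\\
\text{II}&\alpha\text{ large},\ n_1>n_2&(\frac12,0)&E_2&\Coker\Phi&\mu_2&\nu\\
\text{III}&\alpha\text{ large},\ n_1<n_2&(1,\frac12)&\Ker\Phi&E_1&\nu&\mu_1
\end{array}$$
Here $\nu=(d_1-d_2)/(n_1-n_2)$. In Case I every triple is such an extension. In
Case II the condition is that $\Phi$ be injective with locally free cokernel,
and in Case III that $\Phi$ be surjective. The bundles $A=A(T)$ and $B=B(T)$
are then necessarily those in the table, and have slopes $\mu_A$ and $\mu_B$.

The next two facts concern only the type $t$, and follow by substitution. For
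every real $s$, the slope $\mu_s(T)$ is a mean, with positive weights, of
$\mu_A+as$ and $\mu_B+bs$. Moreover $\mu_A-\mu_B=(b-a)\alpha_*$. Since
$(b-a)(\alpha-\alpha_*)>0$ in each case, we get
\begin{equation}\label{slopes}
\mu_A+a\alpha_*=\mu_{\alpha_*}(T)=\mu_B+b\alpha_*,\qquad
\mu_\alpha(T)<\mu_B+b\alpha.
\end{equation}

Let $\cE$ be the category of all triples, of any ranks, which are extensions of
the form \eqref{ext} with $A\in\cB_C(\mu_A)$ and $B\in\cB_C(\mu_B)$.

\begin{lemma}\label{endpoint}
Every $\alpha_*$-semistable triple $T$ of type $t$ belongs to $\cE$.
\end{lemma}

\begin{proof}
We first obtain \eqref{ext} in Cases II and III. Let $N=\Ker\Phi$, let $\ell$
be the length of the torsion of $\Coker\Phi$, and let $F$ be $\Coker\Phi$
modulo torsion. Then $\rk F-\rk N=n_1-n_2$ and $\deg F+\ell-\deg N=d_1-d_2$.
Since $e_1(N)$ is a subtriple of $T$ and $e_0(F)$ is a quotient,
\begin{align*}
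0\ \ge\ \theta_*(e_1(N))-\theta_*(e_0(F))
&=\ell+\alpha_M\rk N+(n_1-n_2)(\mu_{\alpha_M}(T)-\nu)\\
&=\ell+\alpha_M\min(\rk N,\rk F).
\end{align*}
The last equality holds because, by \eqref{slopes}, $\mu_{\alpha_M}(T)-\nu$ is
$0$ in Case II and $\alpha_M$ in Case III. As $\alpha_M>0$, we find $\ell=0$,
together with $N=0$ in Case II and $F=0$ in Case III. This gives \eqref{ext}.

In all cases $\theta_*(e_a(A))=0$ by \eqref{slopes}. So, for non-zero
subbundles $A'\subset A$ and $B'\subset B$, the values of $\theta_*$ on
$e_a(A')$ and on the preimage of $e_b(B')$ in $T$ are positive multiples of
$\mu(A')-\mu_A$ and $\mu(B')-\mu_B$. These values are $\le0$, so $A$ and $B$
are semistable.
\end{proof}

\begin{prop}\label{criterion}
A triple $T$ of type $t$ is $\alpha$-stable if and only if $T\in\cE$ and
\begin{equation}\label{ratio}
\frac{\rk B(U)}{\rk B(T)}<\frac{\rk A(U)}{\rk A(T)}
\end{equation}
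for every exact sequence $0\to U\to T\to V\to0$ with $U,V$ non-zero objects of
$\cE$. The same holds for $\alpha$-semistability, with $\le$ in place of $<$.
\end{prop}

\begin{proof}
By \eqref{sign} and Lemma \ref{endpoint} we may assume $T\in\cE$. Write
$A=A(T)$ and $B=B(T)$. For $U\in\cE$, let $y$ and $x$ be the left and right
sides of \eqref{ratio}. By additivity,
$$\theta_\alpha(U)=x\,\theta_\alpha(e_a(A))+y\,\theta_\alpha(e_b(B))
=(y-x)\,\theta_\alpha(e_b(B)),$$
and $\theta_\alpha(e_b(B))>0$ by \eqref{slopes}. Thus \eqref{ratio} is exactly
the stability inequality for $U$. By \eqref{sign}, it remains to show that a
subtriple $U\subset T$ has $\theta_*(U)<0$ unless both $U$ and $T/U$ lie in
$\cE$.

Let $e_c(G)$ be either end of \eqref{ext}. For a subsheaf $G'\subset G$ put
$\delta(G')=\deg G'-\mu(G)\rk G'$. As $G$ is semistable, $\delta(G')\le0$, and
equality implies that $G'$ and $G/G'$ lie in $\cB_C(\mu(G))$. If $c=0$ or $1$,
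a subtriple of $e_c(G)$ is of the form $W=e_c(G')$, and \eqref{slopes} gives
$\theta_*(W)=\delta(G')$. If $c=\frac12$, a subtriple $W$ is a pair of
subsheaves $G_2\subset G_1\subset G$, and
$$\theta_*(W)=\delta(G_1)+\delta(G_2)-\tfrac12\alpha_M(\rk G_1-\rk G_2).$$
This vanishes only if $G_1$ and $G_2$ have equal rank and degree, and so
coincide. For every $c$, then, $\theta_*(W)\le0$, with equality only if
$W=e_c(G')$ and $\delta(G')=0$.

Apply this to $U\cap e_a(A)$ and to the image of $U$ in $e_b(B)$, and add. We
get $\theta_*(U)\le0$. If equality holds, these two triples are $e_a(A')$ and
$e_b(B')$, with $A',A/A'\in\cB_C(\mu_A)$ and $B',B/B'\in\cB_C(\mu_B)$. Hence
$U\in\cE$. Also $T/U\in\cE$, since it is an extension of $e_b(B/B')$ by
$e_a(A/A')$.
\end{proof}

\subsection{Preservation of stability}

Following \cite{GHPT}, we call $T$ an $\IT_i$ triple when $E_1$ and $E_2$ are
$\IT_i$. Its transform is $\widehat T=(\widehat E_1,\widehat E_2,\widehat\Phi)$,
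which has type $\hat t=(-1)^i(d_1,d_2,-n_1,-n_2)$.

\begin{thm}\label{main}
Suppose that $\mu_A\mu_B>0$. Explicitly, suppose that one of the following
holds:
\begin{itemize}
\item[\rm(I)] $\alpha$ is small and $d_1d_2>0$;
\item[\rm(II)] $\alpha$ is large, $n_1>n_2$ and $d_2(d_1-d_2)>0$;
\item[\rm(III)] $\alpha$ is large, $n_1<n_2$ and $d_1(d_2-d_1)>0$.
\end{itemize}
Put $i=0$ if $d_1>0$ and $i=1$ if $d_1<0$. Let $\hat\alpha$ be small for
$\hat t$ in Case {\rm I} and large for $\hat t$ otherwise. Then every
$\alpha$-semistable triple of type $t$ is $\IT_i$, and $T\mapsto\widehat T$ is
an equivalence from the $\alpha$-(semi)stable triples of type $t$ on $C$ to the
$\hat\alpha$-(semi)stable triples of type $\hat t$ on $\widehat C$. Its inverse
is induced by $\cS'$.
\end{thm}

\begin{proof}
The slopes $\mu_1,\mu_2,\mu_A,\mu_B$ all have the same sign, and
$\lambda\mapsto-1/\lambda$ is increasing on each half-line. So $\hat t$
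inherits the inequality between $\mu_1$ and $\mu_2$. Its ranks satisfy
$|d_1|>|d_2|$ in Case II and $|d_1|<|d_2|$ in Case III. Hence $\hat t$ falls
under the same case as $t$, and its category $\widehat\cE$ is defined by the
same $(a,b)$ and the slopes $-1/\mu_A$, $-1/\mu_B$.

Let $U\in\cE$. By Proposition \ref{fm}, $A(U)$ and $B(U)$ are $\IT_i$.
Therefore $U$ is $\IT_i$, and the sequence
\begin{equation}\label{hat}
0\to e_a\bigl(\widehat{A(U)}\bigr)\to\widehat U\to
e_b\bigl(\widehat{B(U)}\bigr)\to0
\end{equation}
is exact and shows that $\widehat U\in\widehat\cE$. The same applies to $\cS'$,
with index $1-i$. By the inversion formula we obtain mutually inverse
equivalences between $\cE$ and $\widehat\cE$, both preserving short exact
sequences. The transform multiplies $\rk A(U)$ by the constant $|\mu_A|$ and
$\rk B(U)$ by the constant $|\mu_B|$, so it changes neither side of
\eqref{ratio}. Proposition \ref{criterion}, applied on $C$ and on $\widehat C$,
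finishes the proof.
\end{proof}

\begin{remark}\label{compare}
Case I contains \cite[Theorem 3.14]{GHPT} and its converse, and Case II
contains \cite[Theorem 3.19]{GHPT} for $n_1>n_2$. In \cite{GHPT} the case
$n_1<n_2$ is reduced to this one by passing to the dual triple, of type
$(n_2,n_1,-d_2,-d_1)$. Imposing the sign conditions on that type gives our
Case III.

The printed statement, however, asks that $d_1$, $d_2$ and $d_1-d_2$ have the
same sign even when $n_1<n_2$, and in that form it is false. Take $k\ge0$, a
line bundle $L$ of degree $2k+2$, and disjoint effective divisors $D,D'$ of
degrees $k+2$ and $k+1$. The sum of the inclusions is a surjection
$$\Phi\colon E_2=L(-D)\oplus L(-D')\longrightarrow E_1=L.$$
The type $(1,2,2k+2,2k+1)$ satisfies all the printed sign and coprimality
conditions. Here $A=\Ker\Phi$ and $B=L$ are line bundles, so $T\in\cE$, and
\eqref{ratio} could fail only for $U=e_{1/2}(L')$ with $L'$ a line bundle of
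degree $2k+2$. No such $L'$ embeds in $E_2$, whose summands have degrees $k$
and $k+1$. Thus $T$ is stable for large $\alpha$. If $k=0$, then $E_2$ has a
summand of degree zero and is not $\IT_0$. If $k\geq1$, then $T$ is $\IT_0$ and
$\hat t$ falls under Case II. But $\widehat E_2$ has summands of slopes $-1/k$
and $-1/(k+1)$, so $\widehat T$ is not semistable for large $\hat\alpha$.
\end{remark}

\subsection{Application to moduli spaces}

Let $\mathcal N^s_\alpha(C,t)$ and $\mathcal N_\alpha(C,t)$ be the moduli
spaces of $\alpha$-stable and $\alpha$-semistable triples of type $t$, that is,
the schemes corepresenting the functors of families of such triples
\cite{BG,Sch}.

\begin{corol}
Under the hypotheses of Theorem \ref{main}, the Fourier-Mukai transform induces
isomorphisms
$$\mathcal N^s_\alpha(C,t)\simeq\mathcal N^s_{\hat\alpha}(\widehat C,\hat t),
\qquad
\mathcal N_\alpha(C,t)\simeq\mathcal N_{\hat\alpha}(\widehat C,\hat t).$$
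With respect to the maps $T\mapsto(A(T),B(T))$, they cover the isomorphism
$(A,B)\mapsto(\widehat A,\widehat B)$ between products of moduli spaces of
semistable bundles.
\end{corol}

\begin{proof}
A family parametrized by $Z$ is a map of vector bundles on $C\times Z$. If its
members are $\alpha$-(semi)stable they are $\IT_i$, so the relative transform
is a map of vector bundles on $\widehat C\times Z$ whose formation commutes
with base change. Its members are $\hat\alpha$-(semi)stable by Theorem
\ref{main}. The same holds for $\cS'$, and the relative inversion formula shows
that the two operations are mutually inverse. Hence the moduli functors are
isomorphic, and so are the schemes corepresenting them. By Proposition \ref{fm}
this argument applies also to semistable bundles, and the last assertion
follows from \eqref{hat}.
\end{proof}

Under the coprimality assumptions of \cite{GHPT}, the maps
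$T\mapsto(A(T),B(T))$ are the projections of the $\mathbb P^N$-fibrations
considered there. We thus recover \cite[Corollaries 3.15 and 3.20]{GHPT}, the
latter read as in Remark \ref{compare} when $n_1<n_2$.

\begin{thebibliography}{99}

\bibitem{BG} S.~B. Bradlow and O. Garc\'ia-Prada, \emph{Stable triples,
equivariant bundles and dimensional reduction}, Math. Ann. \textbf{304} (1996),
225--252.

\bibitem{BGG} S.~B. Bradlow, O. Garc\'ia-Prada and P.~B. Gothen, \emph{Moduli
spaces of holomorphic triples over compact Riemann surfaces}, Math. Ann.
\textbf{328} (2004), 299--351.

\bibitem{GHPT} O. Garc\'ia-Prada, D. Hern\'andez Ruip\'erez, F. Pioli and
C. Tejero Prieto, \emph{Fourier-Mukai and Nahm transforms for holomorphic
triples on elliptic curves}, J. Geom. Phys. \textbf{55} (2005), 353--384;
arXiv:math/0406176.

\bibitem{HT} D. Hern\'andez Ruip\'erez and C. Tejero Prieto,
\emph{Fourier-Mukai transforms for coherent systems on elliptic curves},
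J. London Math. Soc. \textbf{77} (2008), 15--32; arXiv:math/0603249.

\bibitem{K} A.~D. King, \emph{Moduli of representations of finite dimensional
algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{MRR} E. Mart\'inez-Romero, A. Rinc\'on-Hidalgo and A. R\"uffer,
\emph{Bridgeland stability conditions on the category of holomorphic triples
over curves}, arXiv:1905.04240.

\bibitem{Mu1} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem{Mu2} S. Mukai, \emph{Fourier functor and its application to the moduli
of bundles on an abelian variety}, in: Algebraic Geometry, Sendai, 1985, Adv.
Stud. Pure Math. \textbf{10} (1987), 515--550.

\bibitem{Po} A. Polishchuk, \emph{Abelian varieties, theta functions and the
Fourier transform}, Cambridge University Press, 2003.

\bibitem{Sch} A. Schmitt, \emph{Moduli for decorated tuples of sheaves and
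representation spaces for quivers}, Proc. Indian Acad. Sci. Math. Sci.
\textbf{115} (2005), 15--49.

\end{thebibliography}
\end{document}
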